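\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Reverse Sobolev inequalities of high order]{Reverse Sobolev inequalities of high order and the zeros of their optimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the conformally invariant reverse Sobolev inequality on the circle holds with a finite constant for every order $2s>1$. This settles the case left open by Frank, K\"onig and Tang. For $s>\frac52$, $s\notin\frac12+\N$, the sharp constant is attained by nonnegative functions, and each optimizer has exactly $2\lfloor s-\frac12\rfloor$ zeros, counted with multiplicity. If moreover $s<\frac92$, the optimizer is unique up to symmetries. In higher dimensions, where the invariant inequality fails for large orders, we find the exact range of exponents for which a reverse Sobolev inequality holds.
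\end{abstract}

\maketitle

\section{Introduction and main results}

This paper is about Sobolev inequalities on $\Sph^n$ for conformally covariant operators of large order. For $s>0$ let $A_{2s}$ be the operator that multiplies spherical harmonics of degree $\ell$ by
$$
\alpha(\ell)=\frac{\Gamma(\ell+\frac n2+s)}{\Gamma(\ell+\frac n2-s)}\,,
$$
and let $a_{2s}$ be its quadratic form on the real Sobolev space $H^s(\Sph^n)$. For $s<\frac n2$, the sharp inequality of Lieb \cite{Li} and Beckner \cite{Be} bounds $a_{2s}[u]$ from below by a multiple of $\|u\|_{2n/(n-2s)}^2$. For $s>\frac n2$ this exponent is negative. We write
$$
\sigma=s-\tfrac n2>0\,,\qquad N=\lfloor\sigma\rfloor\,,\qquad K=\lfloor\sigma/2\rfloor
$$
and consider, for $q>0$,
$$
I_{2s,n}(q):=\inf_{0<u\in H^s(\Sph^n)}\mathcal E_q[u]\,,\qquad
\mathcal E_q[u]:=a_{2s}[u]\left(\int_{\Sph^n}u^{-q}\,d\omega\right)^{2/q}.
$$
A \emph{reverse Sobolev inequality} is the statement that this infimum is finite. The conformally invariant case is $I_{2s,n}:=I_{2s,n}(n/\sigma)$. Replacing $u$ by $u+\delta$ and letting $\delta\to0_+$, one sees that the infimum does not change if all $0\leq u\in H^s(\Sph^n)$ with $u^{-q}\in L^1$ are admitted. By a \emph{minimizer} we mean a function in this larger class that realizes the infimum.

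After the cases treated in \cite{ExHaLo,AiChWe,YaZh,HaYa}, the invariant problem was studied for integer $s$ by Hang \cite{Ha} and for real $s$ by Frank, K\"onig and Tang \cite{FrKoTa}. For $\sigma<2$ and for $\sigma\in\N$, constant functions are minimizers. For $\sigma\in(2,\infty)\setminus\N$, no strictly positive function is a minimizer, and $I_{2s,n}=-\infty$ if $n\geq2$. For $n=1$ and these $\sigma$, two questions are left open in \cite{FrKoTa}. (a) Is $I_{2s,1}$ finite? (b) Can there be minimizers with zeros? The authors of \cite{FrKoTa} regarded the latter as unlikely.

We show that the answer to both questions is yes. Recall that $H^s\subset C^N$. The \emph{multiplicity} of a zero of $u\in H^s(\Sph^1)$ is the order of the first derivative that does not vanish there; we set it equal to $N+1$ if all derivatives up to order $N$ vanish.

\begin{theorem}\label{main1}
Let $n=1$ and $s\in(\frac52,\infty)\setminus(\frac12+\N)$. Then
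$$
-\infty<I_{2s,1}<0
$$
and there is a minimizer. Every minimizer has exactly $2N$ zeros, counted with multiplicity, and each multiplicity is even and at most $N$.
\end{theorem}

Together with \cite{FrKoTa}, this shows that $I_{2s,n}$ is finite if and only if $n=1$ or $\sigma\in(0,2)\cup\N$. Our second result classifies the minimizers in a range that includes the differential operators of orders six and eight. We identify $\Sph^1$ with $\R/2\pi\Z$, denote the Beta function by $B$ and put
$$
c_s:=\frac{\Gamma(\frac12-s)}{4^s\sqrt\pi\,\Gamma(s)}\,.
$$

\begin{theorem}\label{main2}
Let $n=1$ and $s\in(\frac52,\frac92)\setminus\{\frac72\}$. Then the minimizer for $I_{2s,1}$ is unique up to positive multiples and conformal transformations. It has $N\in\{2,3\}$ double zeros and can be chosen even and $\frac{2\pi}N$-periodic. If $\epsilon:=s-\frac52\in(0,1)$, then
\begin{equation}\label{eq:bounds}
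\frac{L_s}{4^\sigma-4}\leq-I_{2s,1}\leq\frac{L_s}{2\sigma(2\sigma-1)}\,,
\qquad
L_s:=\frac{\epsilon}{4\sigma|c_s|}\left(\frac{2\sigma B(\frac12,\frac1{2s})}{s\,\epsilon}\right)^{2s}.
\end{equation}
\end{theorem}

For instance, the case $s=3$ gives, for $u>0$,
$$
\int_{-\pi}^\pi\!\left(u'''^2-\tfrac{35}4u''^2+\tfrac{259}{16}u'^2-\tfrac{225}{64}u^2\right)d\theta
\geq-\tfrac35\left(\tfrac{10}3B(\tfrac12,\tfrac16)\right)^6\left(\int_{-\pi}^\pi u^{-\frac25}d\theta\right)^{-5},
$$
and $\frac35$ cannot be lowered below $\frac37$. The two bounds in \eqref{eq:bounds} agree asymptotically as $s\searrow\frac52$. Thus, although $I_{5,1}=0$,
$$
\lim_{s\searrow5/2}\,(s-\tfrac52)^3\,I_{2s,1}=-\tfrac\pi2\left(\tfrac85B(\tfrac12,\tfrac15)\right)^5 .
$$

Our third result explains the difference between $n=1$ and $n\geq2$ and gives the optimal substitute for the inequality that fails.

\begin{theorem}\label{main3}
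Let $n\geq1$, $\sigma\in(2,\infty)\setminus\N$ and $q>0$. Then $I_{2s,n}(q)>-\infty$ if and only if
$$
q\leq\frac n\sigma\qquad\text{and}\qquad q<\frac1{2K}\,.
$$
In this case $I_{2s,n}(q)<0$ and there is a minimizer.
\end{theorem}

Since $2K<\sigma<4K$, the range is $q\leq\frac1\sigma$ for $n=1$ and $q<\frac1{2K}$ for $n\geq2$.

As in \cite{HaYa,Ha,FrKoTa}, our existence proof normalizes the supremum norm and uses conformal invariance. The new step is to choose a function of almost minimal supremum norm in each conformal orbit. This does not rule out zeros, but it bounds their order, uniformly. The number of zeros is bounded from above by Rolle's theorem and a differentiation identity that links $a_{2s}$ and $a_{2s-2}$. It is bounded from below by the second variation. For $s<\frac92$ there are at most three distinct zeros, so their positions can be fixed, and we prove uniqueness for the resulting integral equation.

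\medskip

\emph{Background and open problems.} The later work on $I_{2s,n}$ that we know of concerns $\sigma<2$. Gong, Yang and Zhang \cite{GoYaZh} gave new proofs in this range and, for $\sigma<1$, derived the inequality from the reverse Hardy--Littlewood--Sobolev inequality of \cite{DoZh}. Our proof of \eqref{eq:bounds} rests on a related duality, with a Green's function adapted to the zeros. Stability is studied in \cite{GoYaZh,Ko}, and Liouville theorems with subcritical negative exponents in \cite{HyNg}.

Some of our tools come from other areas. The inertia of the matrices $(|x_i-x_j|^\lambda)$ was determined by Dyn, Goodman and Micchelli \cite{DyGoMi}. Lemma~\ref{inertia} is a case of this, which we prove by counting zeros and varying the exponent, in the spirit of \cite{BhFrJa}. Lemma~\ref{transport} adapts a transport argument from aggregation-diffusion equations; see \cite{Mc,CaCaHo}. For $s>\frac72$ we use Birkhoff's contraction theorem \cite{Bi}.

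We do not have a closed formula for $I_{2s,1}$ in the range of Theorem~\ref{main1}. For $s<\frac72$ it is given by \eqref{eq:value} in terms of the solution of an explicit convolution equation. For $s>\frac72$ our proof of finiteness relies on compactness and yields no explicit constant. For $s>\frac92$ we do not know how the total multiplicity $2N$ is distributed among the zeros, nor whether the minimizer is unique.

\section{Preliminaries}

From now on $\sigma\notin\N$. We write $a$ for $a_{2s}$ and for the associated bilinear form when $s$ is fixed.

\subsection{Conformal invariance}

For a conformal (that is, M\"obius) transformation $\Phi$ of $\Sph^n$ with Jacobian $J_\Phi$, let $u_\Phi=J_\Phi^{-\sigma/n}\,u\circ\Phi$. Let $\mathcal S:\R^n\to\Sph^n$ be the inverse stereographic projection and $u_{\mathcal S}(x)=(\frac{1+|x|^2}2)^\sigma u(\mathcal S(x))$. We use the following results from \cite[Lemma 3 and its proof, Proposition 5, Section 4.2]{FrKoTa}.
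\begin{enumerate}
\item[(F1)] $a[u_\Phi]=a[u]$ for all $u\in H^s(\Sph^n)$.
\item[(F2)] $A_{2s}:H^s\to H^{-s}$ is invertible. For $n=1$ its inverse is convolution with $G(\theta)=c_s|2\sin\frac\theta2|^{2\sigma}$.
\item[(F3)] If $\sigma<1$ and $u\in H^s(\Sph^n)$ has a zero, then $a[u]\geq0$.
\item[(F4)] Let $n\geq2$ and $\sigma>2$. Then $a[u]<0$ for $u=\omega_{n+1}^{2K}$ if $N$ is even, and for $u=\omega_{n+1}^{2K}(1-\omega_{n+1})$ if $N$ is odd.
\end{enumerate}
The eigenvalue $\alpha(\ell)$ is negative exactly for $\ell=N,N-2,\ldots$, and it grows like $\ell^{2s}$. Therefore $a$ is weakly lower semicontinuous on $H^s$ and, for some $c,C>0$,
\begin{equation}\label{eq:garding}
a[u]\geq c\|u\|_{H^s}^2-C\|u\|_\infty^2\,.
\end{equation}

\subsection{A compact set of representatives}

In this subsection $n\geq1$ and $\sigma>2$. Let
$$
\mathcal C:=\left\{0\leq v\in H^s(\Sph^n):\ a[v]\leq0\,,\ \|v\|_\infty\leq2\,,\ \|v_\Phi\|_\infty\geq1\ \text{for all}\ \Phi\right\}.
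$$

\begin{proposition}\label{compact}
Every $0\leq u\in H^s(\Sph^n)$ with $a[u]<0$ is a positive multiple of $v_\Phi$ for some $v\in\mathcal C$ and some $\Phi$. The set $\mathcal C$ is bounded in $H^s$ and compact in $C^N$. At each point of $\Sph^n$, each $v\in\mathcal C$ has a nonzero derivative of order at most $2K$.
\end{proposition}

\begin{proof}
By (F1) and \eqref{eq:garding}, $a[u]<0$ implies $\inf_\Phi\|u_\Phi\|_\infty>0$. Scaling this infimum to $1$ gives the first assertion. By \eqref{eq:garding}, $\mathcal C$ is bounded in $H^s$. It is weakly closed, since weak convergence in $H^s$ implies uniform convergence. As $H^s$ embeds compactly in $C^N$, the second assertion follows.

Suppose that all derivatives of $v\in\mathcal C$ of order at most $N$ vanish at a point, which we may take to be $\mathcal S(0)$. Smooth functions are dense in $H^s$, and $H^s$ embeds continuously in $C^{N,\sigma-N}$. So the $N$-th derivatives of $v$ have a modulus of continuity $o(\rho^{\sigma-N})$, and $v_{\mathcal S}(y)=o(|y|^\sigma)$ as $y\to0$. Also $v_{\mathcal S}(y)\leq C_\delta|y|^{2\sigma}$ for $|y|\geq\delta$. If $\Phi$ corresponds to the dilation of $\R^n$ by $\lambda$, then
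$$
2^{-\sigma}\|v_\Phi\|_\infty=\sup_{x\in\R^n}\frac{v_{\mathcal S}(\lambda x)}{\lambda^\sigma(1+|x|^2)^\sigma}
\leq\sup_{0<|y|\leq\delta}\frac{v_{\mathcal S}(y)}{|y|^\sigma}+C_\delta\lambda^\sigma .
$$
Choosing first $\delta$ and then $\lambda$ small contradicts $\|v_\Phi\|_\infty\geq1$. Hence the Taylor polynomial of $v$ of degree $N$ is nonzero. Since $v\geq0$, its lowest term has even degree, which is then at most $2K$.
\end{proof}

\begin{lemma}\label{integrable}
Let $0<q<\frac1{2K}$. There is a constant $C$ such that for all $v\in\mathcal C$, $\xi\in\Sph^n$ and $0<\rho\leq2$,
$$
\int_{|\omega-\xi|<\rho}v^{-q}\,d\omega\leq C\rho^{n-2Kq}\,.
$$
Moreover, the map $v\mapsto v^{-q}$ is continuous from $\mathcal C\subset C^N$ to $L^1$.
\end{lemma}

\begin{proof}
By Proposition~\ref{compact}, $\mathcal C\times\Sph^n$ is covered by finitely many sets $\mathcal O\times W$ of the following kind: $\mathcal O\subset\mathcal C$ is open, $W$ is an open cube in suitable local coordinates, and there are $0\leq j\leq2K$ and $c>0$ with $|\partial_1^jv|\geq c$ on $W$ for all $v\in\mathcal O$. By Lebesgue's covering lemma it suffices to treat a small ball contained in such a $W$, with $v\in\mathcal O$. The case $j=0$ is clear.

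If $j\geq1$ and $|h^{(j)}|\geq c$ on an interval, then $|\{|h|\leq t\}|\leq C_j(t/c)^{1/j}$; see \cite[Proposition 2.1]{CaChWr}. So the integral of $v^{-q}$ over a segment of length $\lesssim\rho$ in the first coordinate direction is
$$
\lesssim\int_0^\infty\min\{\rho,t^{1/j}\}\,t^{-q-1}\,dt\lesssim\rho^{1-jq}\lesssim\rho^{1-2Kq}\,.
$$
Integration in the other variables gives the bound. The bound for a slightly larger $q$ shows that the functions $v^{-q}$, $v\in\mathcal C$, are uniformly integrable, and this gives the continuity.
\end{proof}

\section{Proof of Theorem \ref{main1}}

In this section and the next, $n=1$, $\mathcal E=\mathcal E_{1/\sigma}$ and $r:=1+\frac1\sigma$.

\subsection{Existence of a minimizer}\label{sec:existence}

If $N$ is even, then $a[1]<0$. If $N\geq3$ is odd, then $\alpha(0)>0$ and
$$
-\frac{\alpha(N)}{\alpha(0)}=\prod_{\ell=0}^{N-1}\frac{\sigma+\ell+1}{\sigma-\ell}>N\,,
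$$
so $a[1+\cos N\theta]=2\pi(\alpha(0)+\frac12\alpha(N))<0$. In both cases $I_{2s,1}<0$.

Since $\mathcal E$ is invariant under multiples and conformal transformations, Proposition~\ref{compact} gives a minimizing sequence $(v_j)\subset\mathcal C$ that converges to some $v\in\mathcal C$, in $C^N$ and weakly in $H^s$. As $\frac1\sigma<\frac1{2K}$, Lemma~\ref{integrable} gives $\int v_j^{-1/\sigma}\to\int v^{-1/\sigma}<\infty$. By lower semicontinuity, $I_{2s,1}\geq\mathcal E[v]>-\infty$, and $v$ is a minimizer.

\subsection{The upper bound on the number of zeros}

\begin{lemma}\label{derivative}
Let $\sigma>1$ and $u\in H^s(\Sph^1)$ with $u(\pi)=0$. Then $v:=u'+\sigma\tan(\frac\theta2)\,u$ belongs to $H^{s-1}(\Sph^1)$ and $a_{2s-2}[v]=a_{2s}[u]$.
\end{lemma}

\begin{proof}
First let $u$ be a trigonometric polynomial and write $u=(1+e^{i\theta})\sum h_ke^{ik\theta}$. The Fourier coefficients of $u$ are $h_k+h_{k-1}$, and those of $v$ are $i((k+\sigma)h_k+(k-\sigma)h_{k-1})$. Put $b_k=\Gamma(k+\sigma)/\Gamma(k+1-\sigma)$. By the reflection formula, $A_{2s-2}$ and $A_{2s}$ multiply $e^{ik\theta}$ by $b_k$ and by $(k^2-\sigma^2)b_k$, respectively, for all $k\in\Z$. The mixed terms cancel, and
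$$
a_{2s-2}[v]-a_{2s}[u]=4\pi\sigma\sum_{k}b_k\left((k+\sigma)|h_k|^2-(k-\sigma)|h_{k-1}|^2\right).
$$
This vanishes because $(k+1-\sigma)b_{k+1}=(k+\sigma)b_k$. Since $\|v\|_\infty\lesssim\|u\|_{C^1}$, the identity and \eqref{eq:garding} give $\|v\|_{H^{s-1}}\lesssim\|u\|_{H^s}$. The general case follows by density.
\end{proof}

\begin{proposition}\label{rolle}
Let $\sigma>0$ and let $u\in H^s(\Sph^1)$ satisfy $a[u]<0$. Then every zero of $u$ has multiplicity at most $N$, and the sum of the multiplicities is at most $2N$.
\end{proposition}

\begin{proof}
We use induction on $N$, the case $N=0$ being (F3). Let $N\geq1$ and rotate a given zero, of multiplicity $m$, to $\pi$. By Lemma~\ref{derivative} the induction hypothesis applies to $v$. If $m\geq2$, Taylor's formula gives $v=o(|\theta-\pi|^{m-2})$, so $v$ vanishes at $\pi$ with multiplicity at least $m-1$. Hence $m\leq N$. On $(-\pi,\pi)$ we have
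$$
\left(\cos^{-2\sigma}(\tfrac\theta2)\,u\right)'=\cos^{-2\sigma}(\tfrac\theta2)\,v\,.
$$
If $u$ has $m'$ zeros in this interval, with multiplicity, then $v$ has at least $m'-1$ by Rolle's theorem. Thus $(m-1)+(m'-1)\leq2N-2$.
\end{proof}

\subsection{The lower bound on the number of zeros}

Let $u$ be a minimizer. By Proposition~\ref{rolle} it has finitely many zeros $z_i$, with multiplicities $m_i\leq N$ and $M:=\sum m_i\leq2N$. The $m_i$ are even because $u\geq0$. Let
$$
H:=\{\phi\in H^s(\Sph^1):\ \phi^{(j)}(z_i)=0\ \text{for all}\ i\ \text{and}\ j<m_i\}\,.
$$
For $\phi\in H$ the quotient $\phi/u$ is bounded. So $t\mapsto\mathcal E[u+t\phi]$ is smooth near $0$ and has a minimum there. With $\mu:=-a[u]/\int u^{-1/\sigma}>0$, the first and second derivatives give
\begin{align}
a[u,\phi]&=-\mu\int\phi\,u^{-r}\,d\theta&&\text{for all}\ \phi\in H\,,\label{eq:el}\\
a[\phi]&\geq r\mu\int\phi^2u^{-r-1}\,d\theta&&\text{for all}\ \phi\in H\ \text{with}\ a[u,\phi]=0\,.\label{eq:second}
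\end{align}
Since $a[u]<0$, \eqref{eq:second} shows that $a$ is nondegenerate on $H$. Hence $H^s=H\oplus H^\perp$, where the $a$-orthogonal complement $H^\perp$ is spanned by the $M$ functions $G^{(j)}(\cdot-z_i)$, $j<m_i$.

The form $a$ is negative definite on the $(N+1)$-dimensional space spanned by the harmonics of degrees $N,N-2,\ldots$. This space contains an $N$-dimensional subspace that is $a$-orthogonal to $u$. Write a nonzero element of that subspace as $\phi+\psi$ with $\phi\in H$ and $\psi\in H^\perp$. Then $a[u,\phi]=0$, so $a[\psi]\leq a[\phi+\psi]<0$ by \eqref{eq:second}. Thus $a$ is negative definite on an $N$-dimensional subspace of $H^\perp$.

The map $z\mapsto G(\cdot-z)=A_{2s}^{-1}\delta_z$ is of class $C^N$ with values in $H^s$. So we can approximate the derivatives $G^{(j)}(\cdot-z_i)$ in $H^s$ by divided differences. It follows that, for suitable distinct points $\theta_1,\ldots,\theta_M$, the Gram matrix $(G(\theta_i-\theta_j))$ has at least $N$ negative eigenvalues. Adding points preserves this property. If $M\leq2N-1$, this contradicts the following lemma. Hence $M=2N$, which proves Theorem~\ref{main1}.\qed

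\begin{lemma}\label{inertia}
Let $N\geq2$. For any $2N-1$ distinct points $\theta_i\in\Sph^1$, the matrix $(G(\theta_i-\theta_j))$ has exactly $N-1$ negative eigenvalues.
\end{lemma}

\begin{proof}
\emph{Step 1.} For $e\in\N_0$ let $\kappa_{\lambda,e}(\theta)=|\sin\frac\theta2|^\lambda(\operatorname{sgn}\sin\frac\theta2)^e$. Let $\theta_1,\ldots,\theta_m$ be distinct modulo $2\pi$ and $\lambda>m-1$. We claim that $g=\sum_{j=1}^m d_j\kappa_{\lambda,e}(\cdot-\theta_j)$ has at most $m$ zeros modulo $2\pi$, unless all $d_j$ vanish.

This is clear if only $d_m$ is nonzero, and in particular for $m=1$. Otherwise consider
$$
\tilde g:=\tfrac2\lambda\sin\tfrac{\theta-\theta_m}2\,g'-\cos\tfrac{\theta-\theta_m}2\,g
=\sum_{j=1}^{m-1}d_j\sin\tfrac{\theta_j-\theta_m}2\,\kappa_{\lambda-1,e+1}(\theta-\theta_j)\,.
$$
On $(\theta_m,\theta_m+2\pi)$, this is a positive function times the derivative of $g\sin^{-\lambda}\frac{\theta-\theta_m}2$. Moreover, $\tilde g(\theta_m)=-g(\theta_m)$. By Rolle's theorem $g$ has at most one more zero than $\tilde g$, and the claim follows by induction on $m$.

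\emph{Step 2.} Let $L=N-1$, $m=2L+1$ and $T_\lambda=(|2\sin\frac{\theta_i-\theta_j}2|^\lambda)$. We show that $T_\lambda$ is invertible for $\lambda>2L$. Suppose that $T_\lambda d=0$ with $d\neq0$. By Step 1 the corresponding function $g$, with $e=0$, vanishes exactly at the $\theta_j$. As $g$ is periodic and $m$ is odd, $g$ does not change sign at one of these points, say $\theta_1$. Then $g'(\theta_1)=0$. So $\tilde g$ vanishes at $\theta_1$, at $\theta_m$ and, by Rolle's theorem, at $m-2$ further points. Step 1 forces $d_1=\ldots=d_{m-1}=0$, and then $g(\theta_1)=0$ gives $d_m=0$, a contradiction.

\emph{Step 3.} We have $(2\sin\frac\theta2)^{2L}=\sum_{|k|\leq L}(-1)^k\binom{2L}{L+k}e^{ik\theta}$, and the Vandermonde matrix $(e^{ik\theta_j})$ is invertible. So $(-1)^LT_{2L}$ has $L+1$ positive and $L$ negative eigenvalues. By Step 2 and continuity the same is true of $(-1)^LT_{2\sigma}$. Finally, $c_s$ has the sign $(-1)^L$.
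\end{proof}

\section{Proof of Theorem \ref{main2}}

For $N\in\{2,3\}$, Theorem~\ref{main1} says that a minimizer $u$ has exactly $N$ zeros, all of them double. By a conformal transformation we move them to the points $2\pi j/N$. We write $f\asymp g$ if $f/g$ lies between two positive constants.

\subsection{The case of two zeros}

Let $\epsilon=\sigma-2\in(0,1)$ and $\lambda=2\sigma$. Here $c_s<0$, and we normalize $u$ so that $|c_s|\mu=1$.

\medskip

\emph{Step 1. The integral equation.} Put $U=u_{\mathcal S}$, with $x=\tan\frac\theta2$, and
\begin{align*}
F(x,y)&:=|x-y|^\lambda-|x|^\lambda-|y|^\lambda+\lambda xy\left(|x|^{\lambda-2}+|y|^{\lambda-2}\right)\\
&\phantom{:}=C_\lambda\,x^2y^2\int_0^1\!\!\int_0^1(1-\tau)(1-\tau')\,|\tau x-\tau'y|^{2\epsilon}\,d\tau\,d\tau'\,,
\end{align*}
where $C_\lambda=\lambda(\lambda-1)(\lambda-2)(\lambda-3)$. The second line is Taylor's formula in both variables.

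Fix $x\neq0$ and define $\phi$ by $\phi_{\mathcal S}=F(x,\cdot)$. The functions $|y|^\lambda$, $y|y|^{\lambda-2}$, $1$, $y$ are the transforms of multiples of $G$, $G'$, $G(\cdot-\pi)$, $G'(\cdot-\pi)$, all of which are $a$-orthogonal to $u$. The function $|x-y|^\lambda$ is the transform of $c_s^{-1}(\frac{1+x^2}2)^\sigma G(\cdot-\theta)$. Hence $\phi\in H^s$ and $a[u,\phi]=U(x)/c_s$. Since $F(x,y)$ is $O(y^2)$ at $y=0$ and $O(|y|^{\lambda-2})$ at infinity, $\phi$ belongs to $H$. Now \eqref{eq:el} gives
$$
U(x)=\int_\R F(x,y)\,U(y)^{-r}\,dy\,.
$$
Set $v_\pm(t)=e^{-\sigma t}U(\pm e^t)$, $f_\pm=v_\pm^{-r}$ and $k_\pm(t)=F(e^{t/2},\pm e^{-t/2})$. Then $v_\pm\asymp e^{\epsilon|t|}$, because the zeros of $u$ are double, and
$$
v_\pm=k_+*f_\pm+k_-*f_\mp\,.
$$
We need two lemmas, whose proofs are postponed to the end of this subsection.

\begin{lemma}\label{kernel}
We have $k_+\leq k_-\leq5k_+$. The function $k:=k_++k_-$ is even and log-convex, and $\lambda(\lambda-1)\leq e^{-\epsilon|t|}k(t)\leq2^\lambda-4$.
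\end{lemma}

Let $\mathcal F$ be the set of continuous functions $f\asymp e^{-r\epsilon|t|}$ on $\R$. For $f\in\mathcal F$ and a kernel $\kappa$ put
$$
R_\kappa(f):=\left(\int f^{\frac1{\sigma+1}}\,dt\right)^{-2\sigma-2}\iint\kappa(t-t')f(t)f(t')\,dt\,dt'\,.
$$

\begin{lemma}\label{transport}
Let $\kappa\asymp e^{\epsilon|t|}$ be even and log-convex. Assume that $f_0\in\mathcal F$ and that $\kappa*f_0$ is a constant multiple of $f_0^{-1/r}$. Then $R_\kappa(f)\geq R_\kappa(f_0)$ for all $f\in\mathcal F$, with equality only if $f$ is a multiple of a translate of $f_0$.
\end{lemma}

\emph{Step 2. Symmetry and uniqueness.} Let $b=\sup|v_+-v_-|/(v_++v_-)$. With $z=\frac12|\log(v_+/v_-)|$ we have
$$
\frac{|f_+-f_-|}{f_++f_-}=\tanh(rz)\leq r\tanh z\leq rb\,.
$$
By Lemma~\ref{kernel}, $|k_+-k_-|\leq\frac23k$. Therefore
$$
|v_+-v_-|=|(k_+-k_-)*(f_+-f_-)|\leq\tfrac23rb\ k*(f_++f_-)=\tfrac23rb\,(v_++v_-)\,.
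$$
Since $r<\frac32$, this forces $b=0$. So $u$ is even, and $v:=v_+$ solves
\begin{equation}\label{eq:convolution}
v=k*v^{-r}\,,\qquad v\asymp e^{\epsilon|t|}\,.
\end{equation}
Applying Lemma~\ref{transport} in both directions to two solutions of \eqref{eq:convolution}, we see that one is a multiple of a translate of the other, and the equation makes the multiple equal to $1$. Translations in $t$ are conformal transformations, so the minimizer is unique. In particular $v(-t)$ is a translate of $v(t)$, and we may assume that $v$ is even. This means $u(\pi-\theta)=u(\theta)$, so $u$ is $\pi$-periodic.

\medskip

\emph{Step 3. The constant.} We have $\int u^{-1/\sigma}d\theta=2\int v^{-1/\sigma}dt$, and by \eqref{eq:convolution}, $R_k(v^{-r})=(\int v^{-1/\sigma}dt)^{-2s}$. Thus, by our normalization,
\begin{equation}\label{eq:value}
-I_{2s,1}=\frac1{|c_s|}\left(2\int_\R v^{-1/\sigma}\,dt\right)^{2s}=\frac{4^s}{|c_s|\min_{\mathcal F}R_k}\,.
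\end{equation}
We compare $k$ with $k_0(t)=e^{\epsilon|t|}$. The function $v_0=\cosh^{\sigma/s}(s\epsilon t/\sigma)$ solves $v_0''-\epsilon^2v_0=\frac{\epsilon^2}{2\sigma}v_0^{-r}$. As $k_0''-\epsilon^2k_0=2\epsilon\delta_0$, the even function $k_0*v_0^{-r}-\frac{4\sigma}\epsilon v_0$ is a multiple of $\cosh\epsilon t$. Each of its two terms has the form $Ce^{\epsilon t}+O(e^{-r\epsilon t})$ as $t\to\infty$, and $r>1$, so this multiple is zero. Lemma~\ref{transport} now gives
$$
\min_{\mathcal F}R_{k_0}=\frac{4\sigma}\epsilon\left(\int v_0^{-1/\sigma}dt\right)^{-2s}
=\frac{4\sigma}\epsilon\left(\frac{\sigma B(\frac12,\frac1{2s})}{s\epsilon}\right)^{-2s}.
$$
Together with \eqref{eq:value} and the bounds on $k$ in Lemma~\ref{kernel}, this proves \eqref{eq:bounds}.

\begin{proof}[Proof of Lemma \ref{kernel}]
Let $\tau,\tau'$ be independent random variables with density $2(1-\tau)$ on $[0,1]$, and let $X_\pm=\tau e^{t/2}\mp\tau'e^{-t/2}$. Then $k_\pm(t)=\frac14C_\lambda\,\mathbb E|X_\pm|^{2\epsilon}$, so $k_+\leq k_-$. With $y=2\cosh t\geq2$, the moments $\mathbb E\tau^j=\frac2{(j+1)(j+2)}$ give
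$$
\mathbb EX_\pm^2=\frac{3y\mp4}{18}\,,\qquad\mathbb EX_+^4=\frac{2y^2-4y+1}{30}\,.
$$
Hence $\mathbb EX_-^2\leq5\,\mathbb EX_+^2$. Also $\mathbb EX_+^4\leq5(\mathbb EX_+^2)^2$, which amounts to $117y^2-384y+346\geq0$ and holds for all real $y$. By H\"older's and Jensen's inequalities,
$$
\mathbb E|X_+|^{2\epsilon}\geq\frac{(\mathbb EX_+^2)^{2-\epsilon}}{(\mathbb EX_+^4)^{1-\epsilon}}
\geq5^{\epsilon-1}(\mathbb EX_+^2)^\epsilon\geq\tfrac15(\mathbb EX_-^2)^\epsilon\geq\tfrac15\mathbb E|X_-|^{2\epsilon}.
$$

Next, $k(t)=|2\sinh\frac t2|^\lambda+(2\cosh\frac t2)^\lambda-4\cosh\sigma t$ is even and $C^4$, and for $t\geq0$,
\begin{equation}\label{eq:series}
k(t)=2\sum_{j\geq2\text{ even}}\binom\lambda je^{(\sigma-j)t}-2e^{-\sigma t}\,.
\end{equation}
We claim that $h:=k''-\epsilon^2k\geq0$. First,
$$
h(0)=16\left(4^\epsilon(1+\tfrac\epsilon2-\epsilon^2)-(1+\epsilon)\right)\geq0\,,
$$
because the logarithm of the ratio of the two terms is concave in $\epsilon\in[0,1]$ and vanishes at both endpoints. For $t\geq0$,
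$$
\psi(t):=\tfrac12e^{\sigma t}h(t)=\sum_{j\geq4\text{ even}}b_je^{(\lambda-j)t}-2(\lambda-2)\,,\qquad b_j=\binom\lambda j(j-2)(j+2-\lambda)\,.
$$
Here $b_4>0$ and $b_j=O(j^{1-\lambda})$, so we may differentiate twice term by term. If $\lambda\leq5$, then $b_j\leq0$ for $j\geq6$, and $\psi'\geq0$. If $\lambda\geq5$, then all $b_j\geq0$, so $\psi$ is convex, and $\psi'(0)=\sigma\psi(0)\geq0$ since $h$ is even. In both cases $\psi\geq0$, as claimed.

In particular $k$ is convex, so $k'\geq0$ on $[0,\infty)$. The function $e^{\epsilon t}(\epsilon k-k')$ has derivative $-e^{\epsilon t}h\leq0$ and, by \eqref{eq:series}, tends to $0$ as $t\to\infty$. Hence $0\leq k'\leq\epsilon k$ on $[0,\infty)$. It follows that $kk''\geq\epsilon^2k^2\geq k'^2$, and that $e^{-\epsilon t}k$ decreases from $2^\lambda-4$ to $\lambda(\lambda-1)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{transport}]
We may assume that $\int f=\int f_0$. Let $T$ be the increasing diffeomorphism of $\R$ with $f(T)T'=f_0$. Comparing the tails of $f$ and $f_0$, we see that $S(t):=T(t)-t$ and $T'$ are bounded. The function $\kappa'/\kappa$ is bounded too, since $\log\kappa$ is convex and of linear growth.

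Write $v_0=f_0^{-1/r}$, $\kappa*f_0=cv_0$ and $E(f)=\iint\kappa(t-t')f(t)f(t')$. Then $E(f_0)=c\int v_0^{-1/\sigma}$. Let $\nu$ be the probability measure proportional to $v_0^{-1/\sigma}dt=f_0^{1/(\sigma+1)}dt$, and let $A=\int T'\,d\nu$. Log-convexity and Jensen's inequality give
\begin{align*}
\log\frac{E(f)}{E(f_0)}&=\log\iint\frac{\kappa(T(t)-T(t'))f_0(t)f_0(t')}{E(f_0)}\,dt\,dt'\\
&\geq\iint\frac{\kappa'(t-t')(S(t)-S(t'))f_0(t)f_0(t')}{E(f_0)}\,dt\,dt'\\
&=\frac{2c}{E(f_0)}\int S\,v_0'\,v_0^{-r}\,dt=2\sigma(A-1)\,.
\end{align*}
In the last step we used $v_0'v_0^{-r}=-\sigma(v_0^{-1/\sigma})'$ and integrated by parts. Again by Jensen's inequality,
$$
\frac{\int f^{1/(\sigma+1)}}{\int f_0^{1/(\sigma+1)}}=\int T'^{\frac\sigma{\sigma+1}}\,d\nu\leq A^{\frac\sigma{\sigma+1}}\,.
$$
Thus $R_\kappa(f)/R_\kappa(f_0)\geq(e^{A-1}/A)^{2\sigma}\geq1$. Equality requires $A=1$ and $T'$ constant, so that $T$ is a translation.
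\end{proof}

\subsection{The case of three zeros}

Now $3<\sigma<4$. The space $H$ consists of the functions that vanish to second order at the points $2\pi j/3$, and it contains $w:=1-\cos3\theta$. Let $P=\{\phi\in H:\ a[\phi,w]=0\}$.

\begin{lemma}\label{supbound}
We have $a[w]<0$, and $|a[w]|\sup(\phi/w)^2\leq\frac34\,a[\phi]$ for all $\phi\in P$.
\end{lemma}

We first finish the proof of Theorem~\ref{main2}. By the lemma and \eqref{eq:garding}, $(P,a)$ is a Hilbert space. If $w(\theta)\neq0$, the functional $\phi\mapsto\phi(\theta)/w(\theta)$ on $P$ is represented by some $\rho_\theta\in P$ with $|a[w]|\,a[\rho_\theta]\leq\frac34$. Then $\rho_\theta-w/|a[w]|$ represents the same functional on $H=P\oplus\R w$. Inserting this function in \eqref{eq:el}, we find that $g:=u/w\asymp1$ satisfies
$$
g(\theta)=\frac\mu{|a[w]|}\int\kappa(\theta,\theta')\,g(\theta')^{-r}w(\theta')^{-1/\sigma}\,d\theta'\,,
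$$
where $\kappa(\theta,\theta'):=1-|a[w]|\,a[\rho_\theta,\rho_{\theta'}]\in[\frac14,\frac74]$.

By Birkhoff's theorem \cite{Bi}, an integral operator whose kernel takes values in $[\kappa_-,\kappa_+]\subset(0,\infty)$ contracts the distance $d(g,\tilde g)=\sup\log(g/\tilde g)-\inf\log(g/\tilde g)$ at least by the factor $\frac{\kappa_+-\kappa_-}{\kappa_++\kappa_-}$. For two minimizers with the prescribed zeros we obtain $d(g,\tilde g)\leq\frac34r\,d(g,\tilde g)$. As $r<\frac43$, they are proportional. Applying this to $u(-\theta)$ and $u(\theta+\frac{2\pi}3)$ gives the symmetries and completes the proof of Theorem~\ref{main2}.\qed

\begin{proof}[Proof of Lemma \ref{supbound}]
\emph{Step 1.} Let $\delta=\sigma-3$, $\gamma_m=\alpha(m)/\alpha(4)$ and $Q=a/(2\pi\alpha(4))$. Thus $Q[\phi]=\sum_{k\in\Z}\gamma_{|k|}|\phi_k|^2$ for $\phi=\sum\phi_ke^{ik\theta}$. The recursion $\gamma_{m+1}/\gamma_m=(m+1+\sigma)/(m-\sigma)$ gives $\gamma_3=-\frac\delta{7+\delta}$, $\gamma_5=\frac{8+\delta}{1-\delta}$ and
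$$
\gamma_0,\gamma_2>0\,,\quad-\tfrac1{56}\leq\gamma_1<0\,,\quad-\tfrac18\leq\gamma_3<0\,,\quad\eta:=\frac{|\gamma_3|}{\gamma_0}\geq\tfrac{35}4\,,\quad\frac{|\gamma_3|}{\gamma_5}\leq\tfrac1{224}\,.
$$
In particular $Q[w]=\gamma_0+\frac12\gamma_3\in(\frac12\gamma_3,0)$. For $m\geq5$ we have $\gamma_{m+1}/\gamma_m\geq\frac{m+4}{m-3}\geq(\frac{m+1}m)^7$, so $\gamma_m\geq(m/5)^7\gamma_5$. Using $\gamma_5\geq8$, $\sum_{m\geq5}m^{-5}<6\cdot10^{-4}$ and $\sum_{m\geq5}m^{-3}<\frac1{40}$, we get
\begin{equation}\label{eq:sums}
\sum_{m\geq5}\frac{m^2}{\gamma_m}\leq6\,,\qquad
|\gamma_3|\sum_{m\geq4}\frac{m^4}{16\gamma_m}\leq2+\frac{5^7}{16\cdot224\cdot40}<\frac{13}5\,.
\end{equation}

\emph{Step 2.} By density we may assume that $\phi=wg$ with a trigonometric polynomial $g$. Let $T=\sum_{m\geq4}\gamma_m|\phi_m|^2=T_0+T_1$, where $T_0$ collects the terms with $3\mid m$. The condition $\phi\in H$ says that $\sum\phi_k=\sum k\phi_k=0$, with the sums taken over any residue class modulo $3$. The condition $Q[\phi,w]=0$ says that $\phi_0=-\eta\re\phi_3$. Consequently
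$$
\phi_1=-\!\!\sum_{k\equiv1,\,|k|\geq4}\!\!\tfrac{k+2}3\,\phi_k\,,\quad
\re\phi_3=\tfrac2{\eta-2}\sum_{j\geq2}\re\phi_{3j}\,,\quad
\im\phi_3=-\sum_{j\geq2}j\im\phi_{3j}\,.
$$
In the first sum $\frac{|k+2|}3\leq\frac{|k|}2$. By the Cauchy--Schwarz inequality and \eqref{eq:sums}, $|\phi_1|^2\leq\frac{16+6}4T_1$ and $|\phi_3|^2\leq\frac69T_0$. So $|\gamma_1||\phi_1|^2+|\gamma_3||\phi_3|^2\leq\frac1{10}T$, and $Q[\phi]\geq\frac95T$.

\emph{Step 3.} Solving $\phi_k=g_k-\frac12(g_{k-3}+g_{k+3})$ gives $g_k=-2\sum_{j\geq1}j\phi_{k+3j}$. Hence, with $J_m=\lfloor\frac{m-1}3\rfloor$,
$$
2\sum_{k\geq1}|g_k|\leq\sum_{m\geq4}2J_m(J_m+1)|\phi_m|\,.
$$
Moreover $g_0=\phi_0+\re g_3$ and $\frac{2\eta}{\eta-2}\leq3$, so $|g_0|\leq\sum_{j\geq2}(2j+1)|\phi_{3j}|$. Adding the two bounds, the coefficient of $|\phi_m|$ is at most $m^2/4$. Indeed, $2J(J+1)\leq\frac14(3J+1)^2$ for all $J$, and $2j^2+1\leq\frac94j^2$ for $j\geq2$. By the Cauchy--Schwarz inequality and \eqref{eq:sums},
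$$
|Q[w]|\sup g^2\leq\frac{|\gamma_3|}2\,T\sum_{m\geq4}\frac{m^4}{16\gamma_m}\leq\frac{13}{10}T\leq\frac{13}{18}Q[\phi]\,.
$$
Since $\frac{13}{18}<\frac34$, the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{main3}}

By (F4) and Subsection~\ref{sec:existence}, there are positive functions with $a[u]<0$ in every dimension. So $I_{2s,n}(q)<0$. For each $\Phi$ there is an $\eta\in\R^{n+1}$ with $|\eta|<1$ such that $J_{\Phi^{-1}}=p_\eta^n$, where $p_\eta(\omega)=(1-|\eta|^2)/|\omega-\eta|^2$, and every such $\eta$ occurs. A change of variables gives
\begin{equation}\label{eq:weighted}
\int_{\Sph^n}u_\Phi^{-q}\,d\omega=\int_{\Sph^n}u^{-q}\,p_\eta^{\,n-q\sigma}\,d\omega\,.
\end{equation}

\subsection{Necessity of the conditions}

Let $q>n/\sigma$ and fix $u>0$ with $a[u]<0$. As $\eta$ tends to a point of $\Sph^n$, $p_\eta\to0$ almost everywhere. By Fatou's lemma \eqref{eq:weighted} tends to infinity, so $\mathcal E_q[u_\Phi]\to-\infty$.

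Now let $q\geq\frac1{2K}$. For $n=1$ this is covered by the previous case. For $n\geq2$ we argue as in \cite{FrKoTa}. The function $u$ in (F4) is comparable to $\omega_{n+1}^{2K}$ near the equator, so $\int u^{-q}=\infty$. Hence $\mathcal E_q[u+\delta]\to-\infty$ as $\delta\to0_+$.

\subsection{Finiteness and existence of a minimizer}

Let $q\leq n/\sigma$ and $q<\frac1{2K}$. The case $q=n/\sigma$ occurs only for $n=1$ and is part of Theorem~\ref{main1}, so we assume $q<n/\sigma$. Write $\eta=|\eta|\xi$ with $\xi\in\Sph^n$. Since $|\omega-\eta|\geq\max\{1-|\eta|,\frac12|\omega-\xi|\}$, we have
$$
p_\eta(\omega)\leq\min\left\{\frac4{|\omega-\xi|}\,,\ \frac{8(1-|\eta|)}{|\omega-\xi|^2}\right\}.
$$
For $0<\rho\leq2$ we use the first bound on the dyadic annuli of $\{|\omega-\xi|<\rho\}$ and the second one on the rest of the sphere. Lemma~\ref{integrable} gives, uniformly in $v\in\mathcal C$,
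\begin{equation}\label{eq:dyadic}
\int_{\Sph^n}v^{-q}p_\eta^{\,n-q\sigma}\,d\omega\lesssim\sum_{j\geq0}(2^{-j}\rho)^{q(\sigma-2K)}+\left(\frac{1-|\eta|}{\rho^2}\right)^{n-q\sigma}.
\end{equation}
The sum converges because $\sigma>2K$. Since $a$ is bounded on $\mathcal C$, Proposition~\ref{compact} and \eqref{eq:weighted} show that $I_{2s,n}(q)>-\infty$.

Take a minimizing sequence of the form $(v_j)_{\Phi_j}$ with $v_j\in\mathcal C$, and let $\eta_j$ correspond to $\Phi_j$. By \eqref{eq:dyadic}, the integral on its left side tends to zero as $|\eta|\to1$, uniformly on $\mathcal C$. As the infimum is negative, the $\eta_j$ stay away from the unit sphere. Along a subsequence, $\eta_j\to\eta$ with $|\eta|<1$, and $v_j\to v\in\mathcal C$ in $C^N$ and weakly in $H^s$. Let $\Phi$ correspond to $\eta$. By Lemma~\ref{integrable} and \eqref{eq:weighted}, $\int(v_j)_{\Phi_j}^{-q}\to\int v_\Phi^{-q}$. By (F1) and lower semicontinuity, $v_\Phi$ is a minimizer.\qed

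\end{document}
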